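\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ub}{\overline u}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title[Shock drift and the Brjuno condition]{Riemann solutions under periodic perturbations in several space dimensions: shock drift and the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L65, 35L67, 35B40, 11J70}
\keywords{conservation laws, shock waves, rarefaction waves, periodic perturbations, small divisors}

\begin{abstract}
We study planar Riemann solutions of inviscid scalar conservation laws in $d$ space dimensions, perturbed by two different periodic functions of arbitrary amplitude at the two infinities. Rarefaction waves and constants are shown to be stable in $L^\infty$. A shock stays inside a layer of bounded width, whose position we compute for all time. For $d=1$ the displacement of the shock is known to converge to a constant. We show that this is a low-dimensional phenomenon of an arithmetic nature. For $d=2$ and nonvanishing curvature, each end state and its period determine a real number. The displacement converges if both numbers satisfy the Brjuno condition. It can be made arbitrarily large by arbitrarily small perturbations if one of them is too well approximated by rationals. For $d\ge3$ the position is unstable for every flux in our class, every shock and all periods. For $d\ge4$, vanishingly small perturbations move the shock by at least a constant times $t^{(d-3)/(d+1)}$ at time $t$, and this exponent is sharp.
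\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq}
\p_tu+\operatorname{div}f(u)=0,\qquad u(0,x)=u_0(x),\qquad x=(x_1,x')\in\Omega:=\R\times\T^{d-1},
\end{equation}
where $\T=\R/\Z$ and $f=(f_1,\dots,f_d)\in C^\infty(\R;\R^d)$. We write $a=f'$ and assume throughout that
\begin{equation}\label{H}
f_1''(v)>0\quad\text{and}\quad a'(v),a''(v),a'''(v),\dots\ \text{span }\R^d,\qquad\text{for every }v\in\R.
\end{equation}
The model case is the Burgers flux $f_k(u)=u^{k+1}/(k+1)$, $1\le k\le d$. Every $u_0\in L^\infty$ generates a unique entropy solution \cite{Kr}. If $u_0=\ub_l$ for $x_1<0$ and $u_0=\ub_r$ for $x_1>0$, this solution is a planar Riemann solution:
\begin{itemize}
\item[(1)] for $\ub_l>\ub_r$, a shock with speed $s=\dfrac{f_1(\ub_l)-f_1(\ub_r)}{\ub_l-\ub_r}$;
\item[(2)] for $\ub_l\le\ub_r$, the rarefaction wave or constant $u^R$, for which $f_1'(u^R)$ is the point of $[f_1'(\ub_l),f_1'(\ub_r)]$ nearest to $x_1/t$.
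\end{itemize}

In one dimension these waves are stable under localized perturbations \cite{Lax,Liu}, and periodic solutions decay like $1/t$ \cite{Lax,GL}. Xin--Yuan--Yuan \cite{XYY} proved the stability of Riemann solutions under a periodic perturbation. Yuan--Yuan \cite{YY} allowed different perturbations at the two infinities, and found that the oscillations displace the shock by an amount converging to an explicit constant.

In several dimensions, the decay of periodic solutions has been studied in \cite{EE,CF,DV,Da,Pa,Si}, and the stability of inviscid shocks under integrable perturbations in \cite{Se}. Planar waves under periodic perturbations have been treated for viscous equations \cite{HY,Y}. There the periodic oscillations die out exponentially fast, and the shock again acquires a finite shift.

Here we treat the inviscid problem in any dimension, for bounded data with
\begin{equation}\label{data}
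u_0(x)=\begin{cases}\ub_l+w_l(x),&x_1<-N,\\ \ub_r+w_r(x),&x_1>N.\end{cases}
\end{equation}
The functions $w_l,w_r\in L^\infty(\Omega)$ have zero average and are periodic in $x_1$, with arbitrary periods $p_l,p_r>0$. They need not be small.

Two things change when $d\ge2$. First, the divides and generalized characteristics used in \cite{XYY,YY} are no longer available. We confine the shock by a blow-down argument instead: a very wide transition layer looks one-dimensional at its own scale, so it has to collapse.

Second, an oscillation with frequency $\xi$ is dissipated only through the nonlinearity of $\xi\cdot f$. The frequency lattice always contains vectors for which this nonlinearity is very weak at the end state. These oscillations live for a long time, and while they live they carry an excess flux of mass which pushes the shock. The total push is a small divisor series. When $d=2$ and the curve $a$ has nonzero curvature at the end state, it is bounded by the series of Brjuno \cite{Br,Yo}, known from the linearization of holomorphic germs. When $d\ge3$, Minkowski's theorem supplies enough slow oscillations to destroy the stability of the position.

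Several ingredients are borrowed. The anisotropic scaling and the local $L^\infty$ estimate are Silvestre's \cite{Si}. Long-lived plane waves appear in \cite{EE,Ju}. Reading Diophantine properties from the shortest vector of a distorted lattice is Dani's correspondence \cite{Dani}. The control of the edges of a rarefaction wave adapts ideas of \cite{Liu,YY}.

Section 2 states the theorems. Section 3 collects the tools and determines the decay of periodic solutions. Section 4 locates the shock, Section 5 analyzes its displacement, and Section 6 treats rarefaction waves and constants.

\section{Main results}

Let $u_l$ and $u_r$ be the periodic entropy solutions with data $\ub_l+w_l$ and $\ub_r+w_r$. Fix $M\ge\|u_0\|_\infty$. Then $u,u_l,u_r$ take values in $[-M,M]$. Constants depend only on $f,\ub_l,\ub_r,p_l,p_r,M,N$, and $A\asymp B$ means $cB\le A\le CB$. We denote by $\langle\cdot\rangle$ the average in $x'$, and by $[\,\cdot\,]$ the average over a period cell.

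Given a state $\ub$ and a period $p$, let $1=j_1<\dots<j_d$ be the integers $j\ge1$ for which $a^{(j)}(\ub)$ is not in the span of $a'(\ub),\dots,a^{(j-1)}(\ub)$. Put
\begin{equation}\label{kappa}
\kappa=\frac{j_1+\dots+j_d}{d}\ \ge\ \frac{d+1}{2}.
\end{equation}
For $\delta>0$ let $S_\delta$ be the matrix with columns $\delta^{j_i}a^{(j_i)}(\ub)$, and define
\begin{equation}\label{T}
\frac1{T(\delta)}=\min\big\{|S_\delta^{\top}\xi|_\infty:\ \xi\in(p^{-1}\Z)\times\Z^{d-1},\ \xi\ne0\big\}.
\end{equation}
The function $T$ is continuous and
\begin{equation}\label{doubling}
\lambda T(\delta)\le T(\delta/\lambda)\le\lambda^{j_d}T(\delta)\qquad(\lambda\ge1).
\end{equation}
Hence it has a decreasing inverse $\Delta=T^{-1}$, and $\Delta(t)\le Ct^{-1/j_d}$ for $t\ge1$. Subscripts $l,r$ refer to $(\ub_l,p_l)$ and $(\ub_r,p_r)$. We shall see that $T(\delta)$ is the longest lifetime of an oscillation of amplitude $\delta$, up to constants.

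For a shock, define the excess fluxes and the \emph{drift} by
\begin{equation}\label{D}
R_{l,r}(t)=[f_1(u_{l,r}(t))]-f_1(\ub_{l,r})\ge0,\qquad
D(t)=\frac1{\ub_l-\ub_r}\int_0^t(R_l-R_r)\,d\tau .
\end{equation}
Let $\Phi_{l,r}(t,x_1)$ be the primitive in $x_1$ of $\langle u_{l,r}\rangle-\ub_{l,r}$ that has zero average, and set
\[
X_0=\frac{1}{\ub_l-\ub_r}\Big(\int_{-\infty}^0\langle u_0-\ub_l-w_l\rangle dx_1+\int_0^{\infty}\langle u_0-\ub_r-w_r\rangle dx_1+\Phi_l(0,0)-\Phi_r(0,0)\Big).
\]

\begin{Thm}\label{Thm-shock}
Let $\ub_l>\ub_r$ and $X(t)=st+X_0+D(t)$. There is a constant $L$ such that, for all $t\ge0$,
\begin{equation}\label{glue}
u(t,x)=\begin{cases}u_l(t,x),&x_1<X(t)-L,\\ u_r(t,x),&x_1>X(t)+L.\end{cases}
\end{equation}
Moreover $\|u_{l,r}(t)-\ub_{l,r}\|_\infty\le C\Delta_{l,r}(t)$, and $X$ is the mean position of the shock:
\begin{equation}\label{mass}
\Big|\int_{X(t)-L}^{X(t)+L}\langle u(t)\rangle\,dx_1-L(\ub_l+\ub_r)\Big|\le C\big(\Delta_l(t)+\Delta_r(t)\big).
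\end{equation}
\end{Thm}

When $d=1$ we have $\Delta\asymp1/t$, so $X(t)-st$ converges at the rate $1/t$, in agreement with \cite{YY}. To measure the displacement in general, put
\[
\DD(\eta)=\sup\big\{|D(t)|:\ t\ge0,\ \|w_l\|_\infty\le\eta,\ \|w_r\|_\infty\le\eta\big\}.
\]
We call the position of the shock \emph{stable} if $\DD(\eta)\to0$ as $\eta\to0$.

Let $q_0\le q_1<q_2<\cdots$ be the denominators of the convergents of an irrational number $\alpha$. Set
\[
\mathcal B(\alpha)=\sum_i\frac{\log q_{i+1}}{q_i},\qquad \beta(\alpha)=\limsup_{i\to\infty}\frac{\log q_{i+1}}{q_i},
\]
and let $\mathcal B=\beta=\infty$ on the rationals. The Brjuno condition $\mathcal B(\alpha)<\infty$ holds for almost every $\alpha$, while $\beta(\alpha)=\infty$ on a residual set.

\begin{Thm}\label{Thm-2d}
Let $d=2$ and $\ub_l>\ub_r$, and assume that $f_1''f_2'''\ne f_2''f_1'''$ at $\ub_l$ and at $\ub_r$. Put
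\[
\alpha_l=p_l\,\frac{f_2''(\ub_l)}{f_1''(\ub_l)},\qquad \alpha_r=p_r\,\frac{f_2''(\ub_r)}{f_1''(\ub_r)} .
\]
\begin{itemize}
\item[(1)] If $\alpha_l$ and $\alpha_r$ satisfy the Brjuno condition, then $X(t)-st$ has a finite limit for all data \eqref{data}. Moreover $\DD(\eta)<\infty$ for all $\eta$, and the position is stable.
\item[(2)] There is $c>0$ such that $\DD(\eta)\ge c\max\{\beta(\alpha_l),\beta(\alpha_r)\}$ for every $\eta>0$.
\end{itemize}
\end{Thm}

The only cases with $\kappa_l,\kappa_r<2$ are $d=1$ and the one just treated. The next theorem covers all the others, and in particular every shock in dimension $d\ge3$.

\begin{Thm}\label{Thm-high}
Let $\ub_l>\ub_r$ and $\kappa:=\max\{\kappa_l,\kappa_r\}\ge2$. For every $t\ge1$ there are smooth perturbations with
\[
\|w_l\|_\infty+\|w_r\|_\infty\le Ct^{-1/\kappa}\qquad\text{and}\qquad |D(t)|\ge c\,t^{1-2/\kappa}.
\]
Thus the position is not stable. If $\kappa>2$, as is always the case for $d\ge4$, then $\DD(\eta)=\infty$ for every $\eta>0$.
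\end{Thm}

\begin{Thm}\label{Thm-rare}
Let $\ub_l\le\ub_r$. Then for $t\ge1$,
\begin{equation}\label{rare}
\|u(t)-u^R(t)\|_\infty\le\frac C{\sqrt t}\Big(1+\int_1^t\frac{\Delta_l(\tau)+\Delta_r(\tau)}{\sqrt\tau}\,d\tau\Big).
\end{equation}
\end{Thm}

If $\Delta_l+\Delta_r\asymp t^{-\gamma}$ with $\gamma\neq\frac12$, the rate in \eqref{rare} is $t^{-\min\{\gamma,1/2\}}$. It cannot be improved uniformly in the data, because of Lemma \ref{Lem-slow} and the one-dimensional $N$-wave.

For the two-dimensional Burgers flux, $\alpha_{l,r}=2p_{l,r}\ub_{l,r}$. So one and the same shock, with nonzero end states, has a stable position for almost every pair of periods, and $\DD\equiv\infty$ for a residual set of pairs. Remark \ref{Rem-ex} gives explicit solutions that drift like $\log t$ and like $t^{1/3}$. Remark \ref{Rem-Burgers} shows that the exponent in Theorem \ref{Thm-high} is sharp.

Two questions are left open. Theorem \ref{Thm-2d} does not decide the case $\mathcal B=\infty$, $\beta=0$. Also, apart from resonant examples such as those of Remark \ref{Rem-ex}, our lower bounds use a perturbation that depends on the time of observation. We do not prove that a single perturbation has unbounded drift.

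\section{Preliminaries}

Say that a smooth field $b:[-A,A]\to\R^d$ has \emph{finite type} if its derivatives of positive order span $\R^d$ at every point. The following compactness statement is known.

\begin{Lem}[\cite{LPT,Si}]\label{Lem-comp}
Let $\mathcal F$ be a compact subset of $C^\infty([-A,A];\R^d)$ consisting of fields of finite type. Let $v^i$, with $|v^i|\le A$, be entropy solutions of $\p_tv+\operatorname{div}B^i(v)=0$ in an open set $O$, where $(B^i)'\in\mathcal F$.
\begin{itemize}
\item[(1)] A subsequence of $v^i$ converges in $L^1_{\rm loc}(O)$.
\item[(2)] If its limit equals a constant $k$ in an open set $O'\subset O$, it converges to $k$ in $L^\infty_{\rm loc}(O')$.
\end{itemize}
\end{Lem}

Indeed, by compactness of $\mathcal F$ there are $n$ and $C$ such that
\[
|\{v:|\tau+\xi\cdot b(v)|<\delta\}|\le C\delta^{1/n}
\]
for all $b\in\mathcal F$ and all unit vectors $(\tau,\xi)$; see \cite[Section 2]{Si}. Then (1) is the averaging estimate of \cite{LPT}. Statement (2) is the local $L^1$--$L^\infty$ estimate of \cite{Si} for nonnegative subsolutions, applied to $(v^i-k)_\pm$. The constants in both estimates are uniform over $\mathcal F$.

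Next, let
\[
\sigma(u,v)=\int_0^1f_1'\big(u+\theta(v-u)\big)\,d\theta,\qquad K=\max_{[-M,M]}|f_1'| .
\]
The function $\sigma$ is increasing in both arguments.

\begin{Lem}\label{Lem-compare}
Let $u,v$ be entropy solutions on $[t_0,t_1]\times\Omega$ with values in $[-M,M]$, and let $\gamma$ be a Lipschitz function of $t$. Suppose that $u\le v$ on $\{x_1<\gamma(t_0)\}$ at time $t_0$, and that
\[
\sigma(u,v)\ge\gamma'(t)\quad\text{a.e. in }\{\gamma(t)-1<x_1<\gamma(t),\ u>v\}.
\]
Then $u\le v$ on $\{x_1<\gamma(t)\}$ for $t_0\le t\le t_1$. The same holds on $\{x_1>\gamma(t)\}$ if $\sigma(u,v)\le\gamma'$ in $\{\gamma<x_1<\gamma+1,\ u>v\}$. The size of the period in $x'$ plays no role.
\end{Lem}

\begin{proof}
With $z=(u-v)_+$, Kruzhkov's inequality gives $\p_t\langle z\rangle+\p_1\langle\sigma(u,v)z\rangle\le0$. Test it with $\psi(x_1-\gamma(t))e^{-|x_1|}$, where $\psi(y)=\min\{1,(-y)_+\}$. The term containing $\psi'$ is nonpositive by assumption. Hence $I(t)=\int\langle z\rangle\psi e^{-|x_1|}dx_1$ satisfies $I'\le KI$ and $I(t_0)=0$. The other side is symmetric.
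\end{proof}

We now fix $(\ub,p)$ and study periodic solutions. Define
\[
b_\delta(z)=S_\delta^{-1}\big(a(\ub+\delta z)-a(\ub)\big).
\]
Write $a(\ub+y)-a(\ub)=\sum_i\varphi_i(y)\,a^{(j_i)}(\ub)$. By the choice of the $j_i$, we have $\varphi_i(y)=y^{j_i}/j_i!+O(y^{j_i+1})$. Therefore $b_\delta\to b_0:=(z^{j_i}/j_i!)_{1\le i\le d}$ in $C^\infty([-1,1])$ as $\delta\to0$. By \eqref{H}, the family $\{b_\delta:0\le\delta\le2M\}$ satisfies the assumptions of Lemma \ref{Lem-comp}.

\begin{Prop}\label{Prop-decay}
Let $u$ be an entropy solution on $\Omega$ that is $p$-periodic in $x_1$, with average $\ub$ and $|u|\le M$. Then $\|u(t)-\ub\|_\infty\le C\Delta(t)$ for all $t>0$.
\end{Prop}

\begin{proof}
We claim that there is $\Lambda\ge1$ such that, for $0<\delta\le2M$,
\begin{equation}\label{half}
\|u(t_0)-\ub\|_\infty\le\delta\quad\Longrightarrow\quad\|u(t_0+\Lambda T(\delta))-\ub\|_\infty\le\delta/2 .
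\end{equation}
Put $\tau=\Lambda T(\delta)$ and, for $y\in\R^d$,
\[
v(t,y)=\delta^{-1}\Big(u\big(t_0+\tau t,\ \tau a(\ub)t+\tau S_\delta y\big)-\ub\Big).
\]
Then $|v|\le1$, and $v$ is an entropy solution of the conservation law with velocity field $b_\delta$. The function $v(t,\cdot)$ is periodic with zero average. Its frequencies $\tau S_\delta^\top\xi$, $\xi\neq0$, have length at least $\Lambda$ by \eqref{T}. Hence it annihilates every Schwartz function whose Fourier transform is supported in the open ball of radius $\Lambda$.

If the claim were false, we would obtain solutions $v^i$ with $\Lambda_i\to\infty$ and, after a translation in $y$, with $\|v^i(1,\cdot)\|_{L^\infty(|y|<1)}>1/2$. By the last observation, $v^i\rightharpoonup0$ weakly-$*$. By Lemma \ref{Lem-comp}, a subsequence tends to $0$ in $L^\infty_{\rm loc}(\{t>0\})$. Since entropy solutions are continuous in time with values in $L^1_{\rm loc}$, this is a contradiction.

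Apply \eqref{half} successively to $\delta_k=2^{1-k}M$, $k\ge0$. By \eqref{doubling}, $\sum_{j<k}T(\delta_j)\le T(\delta_k)$. So the maximum principle gives $\|u(t)-\ub\|_\infty\le\delta_k$ for $t\ge\Lambda T(\delta_k)$. It follows that $\|u(t)-\ub\|_\infty\le2\Delta(t/\Lambda)\le2\Lambda\Delta(t)$.
\end{proof}

The bound is attained by plane waves. Let $\xi\in(p^{-1}\Z)\times\Z^{d-1}$ be nonzero, and let $z(t,y)$ be a $1$-periodic entropy solution of
\begin{equation}\label{plane}
\p_tz+\p_yF(z)=0,\qquad F'(z)=\xi\cdot\big(a(\ub+z)-a(\ub)\big).
\end{equation}
Then $u=\ub+z\big(t,\xi\cdot(x-a(\ub)t)\big)$ is a periodic entropy solution of \eqref{eq}. At each time, $u-\ub$ and $z$ have the same distribution of values.

\begin{Lem}\label{Lem-slow}
For each $0<\delta\le1$ there is a smooth periodic $w$, with zero average and $\|w\|_\infty=\delta$, such that the solution with datum $\ub+w$ satisfies $[(u(t)-\ub)^2]=\delta^2/2$ for $0\le t\le cT(\delta)$.
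\end{Lem}

\begin{proof}
Take $\xi$ minimizing in \eqref{T}, and $z(0,y)=\delta\sin2\pi y$. For $|z|\le\delta$,
\[
|F''(z)|=\delta^{-1}\big|S_\delta^\top\xi\cdot b_\delta'(z/\delta)\big|\le\frac C{\delta\,T(\delta)} .
\]
Characteristics therefore do not cross up to time $cT(\delta)$. Until then the solution is smooth and conserves its $L^2$ norm.
\end{proof}

\section{Stability of shock waves}

Let $\ub_l>\ub_r$. We say that $u$ has the \emph{window} $(y,y+B)$ at time $t$ if $u(t)=u_l(t)$ for $x_1<y$ and $u(t)=u_r(t)$ for $x_1>y+B$. At time $0$ there is the window $(-N,N)$. By Lemma \ref{Lem-compare}, a window $(y,y+B)$ at time $t$ yields the window $(y-Kh,\,y+B+Kh)$ at time $t+h$.

\begin{Lem}\label{Lem-window}
There is a constant $\Theta\ge1$ with the following property. If $t\ge\Theta$, $B\ge\Theta$, and $u$ has a window of width $B$ at time $t$, then it has a window of width $B$ at time $t+h$ for some $h\in[B,\Theta B]$.
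\end{Lem}

\begin{proof}
Suppose that the statement fails for each $\Theta=i\in\mathbb N$, with a solution $u^i$ and a window $(y_i,y_i+B_i)$ at time $t_i$. Put
\[
v^i(t,x)=u^i\big(t_i+B_it,\ y_i+B_ix_1,\ B_ix'\big),
\]
and rescale $u_l^i,u_r^i$ in the same way to obtain $v^i_l,v^i_r$. Since $t_i\to\infty$, Proposition \ref{Prop-decay} shows that $v^i_l\to\ub_l$ and $v^i_r\to\ub_r$ uniformly. Furthermore,
\begin{equation}\label{cone}
v^i=v^i_l\ \text{ for }x_1<-Kt,\qquad v^i=v^i_r\ \text{ for }x_1>1+Kt .
\end{equation}

By Lemma \ref{Lem-comp}, a subsequence converges in $L^1_{\rm loc}$ to an entropy solution $v$. The period of $v^i$ in $x'$ is $1/B_i\to0$, so $v$ does not depend on $x'$. Thus $v$ solves the one-dimensional law with the convex flux $f_1$. By \eqref{cone}, at each positive time it equals $\ub_l$ to the left and $\ub_r$ to the right of a bounded interval. Such a solution becomes a single shock in finite time; see \cite{Liu}, or \cite[Theorem 2.1]{YY} with zero periodic parts. Hence there are $\tau_0>0$ and $y_*$ such that, for $t>\tau_0$,
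\[
v=\ub_l\ \text{ for }x_1<st+y_*,\qquad v=\ub_r\ \text{ for }x_1>st+y_* .
\]

Choose $s'$ with $s<s'<f_1'(\ub_l)$, put $\tau_1=\tau_0+1$, and define
\[
\gamma(t)=\min\big\{-K\tau_1+s'(t-\tau_1),\ \ st+y_*-\tfrac12\big\}.
\]
Then $\gamma'\le s'$, and $\gamma(\tau_2)=s\tau_2+y_*-\frac12$ for all large $\tau_2$. Fix such a $\tau_2>\tau_1$. By Lemma \ref{Lem-comp}(2) and the periodicity in $x'$, we have $v^i\to\ub_l$ uniformly on
\[
\{\tau_1\le t\le\tau_2,\ \gamma(t)-1\le x_1\le\gamma(t)\}.
\]
So $\sigma(v^i,v^i_l)>s'$ on this set for large $i$. By \eqref{cone}, $v^i=v^i_l$ for $x_1<\gamma(\tau_1)$ at time $\tau_1$. Applying Lemma \ref{Lem-compare} in both orders, we get $v^i=v^i_l$ for $x_1<s\tau_2+y_*-\frac12$ at time $\tau_2$.

Since $f_1'(\ub_r)<s$, the same argument gives $v^i=v^i_r$ for $x_1>s\tau_2+y_*+\frac12$, provided $\tau_2$ was chosen large enough. Therefore $u^i$ has a window of width $B_i$ at time $t_i+\tau_2B_i$. For $i\ge\tau_2$ this is a contradiction.
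\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-shock}]
Start at $t=\Theta$ with $B=\Theta+2N+2K\Theta$, and apply Lemma \ref{Lem-window} repeatedly. We obtain times tending to infinity, with gaps at most $\Theta B$, at which $u$ has a window of width $B$. Hence at every $t\ge0$ it has a window $(y(t),y(t)+B_*)$, where $B_*=B(1+2K\Theta)$.

To locate this window, note that $\p_t\langle u\rangle+\p_1\langle f_1(u)\rangle=0$. So there is a Lipschitz function $V(t,x_1)$ with
\[
\p_1V=\langle u\rangle,\qquad \p_tV=-\langle f_1(u)\rangle,\qquad V(0,0)=0 .
\]
Define $V_l,V_r$ in the same way from $u_l,u_r$, but normalized so that $V=V_l$ for $x_1<-N-Kt$ and $V=V_r$ for $x_1>N+Kt$. Integrating in $x_1$, we find
\begin{equation}\label{VV}
V=V_l\ \text{ for }x_1\le y(t),\qquad V=V_r\ \text{ for }x_1\ge y(t)+B_* .
\end{equation}

The function $V_l-\ub_lx_1$ is $p_l$-periodic in $x_1$, and its average has time derivative $-f_1(\ub_l)-R_l(t)$. The same holds on the right. Thus
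\[
V_{l,r}(t,x_1)=\ub_{l,r}\,x_1-f_1(\ub_{l,r})\,t-\int_0^tR_{l,r}\,d\tau+c_{l,r}+\Phi_{l,r}(t,x_1).
\]
Evaluation at $t=0$ gives $c_r-c_l=(\ub_l-\ub_r)X_0$. Consequently, for all $y_-$ and $y_+$,
\begin{equation}\label{VrVl}
V_r(t,y_+)-V_l(t,y_-)=\ub_l\big(X(t)-y_-\big)+\ub_r\big(y_+-X(t)\big)+\Phi_r(t,y_+)-\Phi_l(t,y_-).
\end{equation}

Take $y_-=y(t)$ and $y_+=y(t)+B_*$. By \eqref{VV}, the left side is at most $MB_*$ in absolute value. Also $|\Phi_{l,r}|\le p_{l,r}\|u_{l,r}(t)-\ub_{l,r}\|_\infty$. Hence $|X(t)-y(t)|\le C$, which proves \eqref{glue}. The decay of $u_l$ and $u_r$ is Proposition \ref{Prop-decay}. Finally, \eqref{VrVl} with $y_\pm=X(t)\pm L$ gives \eqref{mass}.
\end{proof}

\section{The drift of the shock}

Since $[u_{l,r}]=\ub_{l,r}$ and $f_1''>0$, Taylor's formula gives
\begin{equation}\label{R}
R_{l,r}(t)\asymp\big[(u_{l,r}(t)-\ub_{l,r})^2\big].
\end{equation}
For the lower bounds we perturb only one side. Then $|D(t)|$ is comparable to the time integral of the right side of \eqref{R}. We drop the subscript of that side.

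\begin{proof}[Proof of Theorem \ref{Thm-high}]
Perturb the side on which the maximum $\kappa$ is attained. We have $|\det S_\delta|=c\,\delta^{d\kappa}$, so the symmetric convex body $\{|S_\delta^\top\xi|_\infty\le r\}$ has volume $c\,r^d\delta^{-d\kappa}$. By Minkowski's theorem it contains a nonzero lattice point when $r=C\delta^\kappa$. Thus
\[
T(\delta)\ge c\,\delta^{-\kappa}.
\]
Choose $\delta=c_1t^{-1/\kappa}$ with $c_1$ small. The solution of Lemma \ref{Lem-slow} then conserves its $L^2$ norm up to time $t$, and \eqref{R} gives $|D(t)|\ge c\,\delta^2t=c'\,t^{1-2/\kappa}$.
\end{proof}

We turn to $d=2$. Under the assumption of Theorem \ref{Thm-2d}, $(j_1,j_2)=(1,2)$. For $\xi=(j/p,k)$ we compute
\begin{equation}\label{xi}
\xi\cdot a'(\ub)=c_0(j+k\alpha),\qquad \xi\cdot a''(\ub)=c_1(j+k\alpha)+c_2k,
\end{equation}
where $c_0=f_1''/p$, $c_1=f_1'''/p$ and $c_2=(f_1''f_2'''-f_2''f_1''')/f_1''$, all evaluated at $\ub$. Both $c_0$ and $c_2$ are nonzero. Hence, for $\delta\le1$,
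\begin{equation}\label{m}
\delta^2T(\delta)\asymp\frac1{m(\delta)},\qquad m(\delta):=\min_{(j,k)\in\Z^2\setminus\{0\}}\max\Big\{\frac{|j+k\alpha|}{\delta},\ |k|\Big\}.
\end{equation}
Let $r_i/q_i$ be the convergents of an irrational $\alpha$. We use the classical facts \cite{Kh} that $q_i$ grows at least geometrically, and that
\begin{equation}\label{cf}
\frac1{2q_{i+1}}<|q_i\alpha-r_i|<\frac1{q_{i+1}},\qquad |j+k\alpha|\ge|q_i\alpha-r_i|\ \text{ if }q_i\le|k|<q_{i+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm-2d}(1)]
In \eqref{m}, the minimizing pair has either $k=0$, or $q_i\le|k|<q_{i+1}$ for some $i$. So \eqref{cf} gives
\[
\frac1{m(\delta)}\le\delta+\sum_i\min\Big\{\frac1{q_i},\ 2\delta q_{i+1}\Big\}.
\]
Sum over $\delta=2^{-n}$, $n\ge0$. The $i$-th term contributes at most $C(1+\log(q_iq_{i+1}))/q_i$. Splitting the time axis at the points $T(2^{-n})$ and using \eqref{doubling}, we obtain
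\[
\int_{T(1)}^\infty\Delta(t)^2\,dt\le4\sum_{n\ge0}2^{-2n}\,T(2^{-n})\le C\big(1+\mathcal B(\alpha)\big)<\infty .
\]
If $\|w_{l,r}\|_\infty\le\eta$, then \eqref{R}, Proposition \ref{Prop-decay} and the maximum principle give
\[
R_{l,r}(t)\le C\min\{\eta,\Delta_{l,r}(t)\}^2,
\]
with $C$ uniform for bounded $\eta$. The right side is integrable on $(0,\infty)$. Hence $D(t)$ converges and $\DD(\eta)<\infty$. By dominated convergence, $\DD(\eta)\to0$ as $\eta\to0$.
\end{proof}

The lower bound needs a wave that remains strong long after it has broken.

\begin{Lem}\label{Lem-cubic}
The equation $\p_t\Psi+\p_y(\Psi^3/3)=0$ has an entropy solution
\[
\Psi(t,y)=t^{-1/2}\,U(y-c_*\log t),\qquad t>0,
\]
where $U$ is $1$-periodic, has zero average and bounded variation over a period, and satisfies $\sqrt{c_*}\le|U|\le2\sqrt{c_*}$.
\end{Lem}

\begin{proof}
Where $U$ is smooth, the equation reads $(U^2-c_*)U'=U/2$. Let $c_*=1/(6-4\log2)$. For $0<y<\frac12$ define $U(y)\in(\sqrt{c_*},2\sqrt{c_*})$ by
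\[
y=U^2-c_*-c_*\log(U^2/c_*).
\]
The right side increases from $0$ to $c_*(3-2\log 2)=\frac12$, and $U$ solves the differential equation. Extend it by $U(y+\frac12)=-U(y)$.

At $y=\frac12$, the profile jumps from $2\sqrt{c_*}$ to $-\sqrt{c_*}$. The chord of $v^3/3$ between these values has slope $c_*$, which is the Rankine--Hugoniot condition. The graph minus the chord equals $\frac13(v+\sqrt{c_*})^2(v-2\sqrt{c_*})$. This is nonpositive between the two values, which is Oleinik's condition. The jump at $y=0$ is admissible because the flux is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-2d}(2)]
We claim that there are $\eta_0,c>0$ with the following property. Let $r\in\Z$, $q\in\mathbb N$ and $0<\eta\le\eta_0$ satisfy
\[
e:=|q\alpha-r|\le\eta^2 .
\]
Then some perturbation of size at most $C\eta$ satisfies
\begin{equation}\label{claim}
\sup_t|D(t)|\ge\frac cq\,\log\frac1\eta .
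\end{equation}
The claim implies the theorem. If $\alpha=r/q$, let $\eta\to0$. If $\alpha$ is irrational, take $(r,q)=(r_i,q_i)$ and $\eta=q_{i+1}^{-1/2}$, which is allowed by \eqref{cf}, and let $i\to\infty$.

To prove the claim, use \eqref{plane} with $\xi=\pm(-r/p,q)$. We have $|\xi|\le Cq$. By \eqref{xi}, for a suitable sign and small $\eta_0$,
\begin{equation}\label{Fexp}
|F'(z)-\mu z^2|\le C\big(e|z|+q|z|^3\big)\quad(|z|\le1),\qquad \mu:=\tfrac12\,\xi\cdot a''(\ub)\asymp q .
\end{equation}
Put
\[
t_0=\frac1{\mu\eta^2},\qquad \tilde z(t,y)=\Psi\big(\mu(t_0+t),y\big),\qquad \rho(t)=\big(\mu(t_0+t)\big)^{-1/2}.
\]
Then $\tilde z$ solves the law with flux $\tilde F(z)=\mu z^3/3$. Both $|\tilde z(t,\cdot)|$ and its total variation are comparable to $\rho(t)$, and $\rho(0)=\eta$. Let $z$ solve \eqref{plane} with $z(0)=\tilde z(0)$.

We use the stability of entropy solutions with respect to the flux \cite{Lu}. Solutions with fluxes $F,\tilde F$ and the same periodic datum $z_0$ differ in $L^1(\T)$, after time $h$, by at most
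\[
h\,\operatorname{TV}(z_0)\max_{|v|\le\|z_0\|_\infty}|F'(v)-\tilde F'(v)| .
\]
Apply this with $z_0=\tilde z(t)$ on successive intervals over which $t_0+t$ doubles. Earlier errors do not grow, by the $L^1$ contraction for the flux $F$. By \eqref{Fexp}, the interval starting at $t$ contributes at most
\[
C(t_0+t)\,\rho\,(e\rho+q\rho^3)\le C\big(e+\rho(t)^2\big).
\]
Up to time $t_0/\eta$ there are $O(\log(1/\eta))$ such intervals. Hence
\[
\|z(t)-\tilde z(t)\|_{L^1(\T)}\le C\eta^2\log(1/\eta)\qquad\text{for }0\le t\le t_0/\eta .
\]
In the same range of times, $\rho(t)\ge\frac12\eta^{3/2}$. So for small $\eta_0$ we have $\|z(t)\|_{L^2}\ge\|z(t)\|_{L^1}\ge c\rho(t)$. By \eqref{R},
\[
|D(t_0/\eta)|\ge c\int_0^{t_0/\eta}\rho(t)^2\,dt=\frac c\mu\log\Big(1+\frac1\eta\Big),
\]
which proves \eqref{claim}.
\end{proof}

\begin{Rem}\label{Rem-ex}
Take the Burgers flux, $\ub_l=0>\ub_r$ and $w_r=0$. For $d=2$, the choice $u_l=\Psi(1+t,x_2)$ gives
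\[
D(t)=\frac{\|U\|_{L^2(\T)}^2}{2|\ub_r|}\,\log(1+t).
\]
For $d=3$, let $u_l$ be the periodic extension of $(x_3/(1+t))^{1/3}$ from $|x_3|<\frac12$. Then $D(t)=c\big((1+t)^{1/3}-1\big)$ with $c>0$. In both cases, by \eqref{glue}, the shock eventually leaves every bounded neighborhood of the plane $x_1=st$.
\end{Rem}

\begin{Rem}\label{Rem-Burgers}
For the Burgers flux in dimension $d\ge2$ and $p=1$, define $m$ by \eqref{m} with $\alpha=\ub$. Then
\begin{equation}\label{TB}
T(\delta)\asymp\delta^{-d}\,m(\delta)^{1-d}\qquad(\delta\le1).
\end{equation}
Indeed, $P(v)=\xi\cdot a'(v)$ runs over a subgroup of finite index in the integer polynomials of degree less than $d$. Moreover $|S_\delta^\top\xi|_\infty\asymp\delta\|P\|$, where $\|P\|=\max_{|z|\le1}|P(\ub+\delta z)|$. Choose a reduced basis $\ell_1,\ell_2$ of the integer polynomials of degree at most one for this norm, so that $\|\ell_2\|\ge\|\ell_1\|\asymp\delta m(\delta)$. The products $\ell_1^{d-1-i}\ell_2^{\,i}$ form a basis of the integer polynomials of degree less than $d$. After normalization they are uniformly linearly independent. Hence the least nonzero norm is comparable to $(\delta m(\delta))^{d-1}$, which gives \eqref{TB}.

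Thus $\Delta\asymp t^{-1/d}$ for rational $\ub$, and $\Delta\asymp t^{-2/(d+1)}$ for badly approximable $\ub$. Suppose that $d\ge4$, $p_l=p_r=1$, and both end states are badly approximable. Then \eqref{R} gives $|D(t)|\le Ct^{(d-3)/(d+1)}$ for all data and all $t\ge1$, which matches Theorem \ref{Thm-high}. For $d=3$, the quantity $\delta^2T(\delta)\asymp1/(\delta m(\delta)^2)$ is unbounded unless $\ub$ is badly approximable. So, by Lemma \ref{Lem-slow}, $\DD\equiv\infty$ for almost every shock.
\end{Rem}

\section{Stabilities of rarefaction waves and constants}

Let $\ub_l\le\ub_r$, and put $\lambda_{l,r}=f_1'(\ub_{l,r})$ and $C_1=\max_{[-M,M]}f_1''$. By Proposition \ref{Prop-decay}, the nonincreasing function
\[
\e(t)=\min\big\{2M,\ C(\Delta_l(t)+\Delta_r(t))\big\}
\]
bounds both $\|u_l(t)-\ub_l\|_\infty$ and $\|u_r(t)-\ub_r\|_\infty$. It decays at least like a negative power of $t$. We set
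\[
X_+(t)=N+\lambda_rt+C_1\int_0^t\e\,d\tau,\qquad Y(t)=N+1+2C_1\int_0^t\e\,d\tau .
\]

\begin{Lem}\label{Lem-right}
For $t>0$ we have $u\ge u_r$ for $x_1>X_+(t)$, and
\begin{equation}\label{fan}
f_1'(u(t,x))\ge\frac{x_1-Y(t)}t\qquad\text{for }x_1<X_+(t).
\end{equation}
\end{Lem}

\begin{proof}
Where $u_r>u$, we have $\sigma(u_r,u)\le f_1'(u_r)\le\lambda_r+C_1\e=X_+'$. So the first statement follows from Lemma \ref{Lem-compare}.

Fix $t_1>0$, and let $\varphi$ be the planar rarefaction wave from $-M$ to $M$ centered at $x_1=Y(t_1)$. Initially $\varphi=-M\le u$ for $x_1<X_+(0)+1$. For $0<t\le t_1$ and $x_1<X_+(t)+1$,
\[
\frac{x_1-Y(t_1)}t\le\lambda_r-\frac{C_1}t\int_0^{t_1}\e\,d\tau\le\lambda_r-C_1\e(t)\le f_1'(u_r).
\]
Hence $\varphi\le u_r\le u$ in the strip $X_+<x_1<X_++1$. Lemma \ref{Lem-compare}, with $\gamma=X_++1$, yields $\varphi\le u$ to the left of $\gamma$. At time $t_1$ this gives \eqref{fan}.
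\end{proof}

\begin{Lem}\label{Lem-left}
For $t\ge1$ there is a function $Z(t)\ge Y(t)+1$ such that $u\ge u_l$ for $x_1<X_-(t):=\lambda_lt-Z(t)+Y(t)+1$, and
\begin{equation}\label{Z}
Z(t)\le C\sqrt t\,\Big(1+\int_1^t\frac{\e(\tau)}{\sqrt\tau}\,d\tau\Big).
\end{equation}
\end{Lem}

\begin{proof}
There are constants $\theta_0\in(0,1)$ and $C$ such that, with $\theta(r)=\min\{\theta_0,\frac12+Cr\}$,
\begin{equation}\label{chord}
|v|\le M,\quad r>0,\quad f_1'(v)\ge\lambda_l-r\quad\Longrightarrow\quad\sigma(\ub_l,v)\ge\lambda_l-\theta(r)\,r .
\end{equation}
To see this, note that $r\theta(r)$ is increasing, so it suffices to take $v<\ub_l$ and $r=\lambda_l-f_1'(v)$. Uniform convexity gives $\sigma(\ub_l,v)-f_1'(v)\ge(1-\theta_0)r$, and the trapezoid rule gives $\sigma(\ub_l,v)=\lambda_l-r/2+O(r^2)$.

Define $Z$ by
\[
Z'=\theta(Z/t)\,Z/t+3C_1\e,\qquad Z(1)=Y(1)+1+N+K+\lambda_l .
\]
Then $Z\ge Y+1$, and
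\[
X_-(1)=-N-K,\qquad X_-'=\lambda_l-\theta(Z/t)\,Z/t-C_1\e .
\]
In particular $X_-<X_+$, and $u=u_l$ for $x_1<X_-(1)$ at time $1$. In the strip $X_--1<x_1<X_-$, inequality \eqref{fan} gives $f_1'(u)\ge\lambda_l-Z/t$. So by \eqref{chord},
\[
\sigma(u_l,u)\ge\sigma(\ub_l,u)-C_1\e\ge X_-' .
\]
Lemma \ref{Lem-compare} shows that $u\ge u_l$ for $x_1<X_-(t)$.

It remains to bound $Z$. From $Z'\le\theta_0Z/t+3C_1\e$ and the power decay of $\e$, we get $Z/t\le Ct^{-\nu}$ for some $\nu>0$. Consequently $Z'\le(\frac12+Ct^{-\nu})Z/t+3C_1\e$, and Gronwall's inequality gives \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rare}]
Let $t\ge1$. We bound $u$ from below in three regions.
\begin{itemize}
\item[i)] If $x_1<X_-(t)$, then $x_1<\lambda_lt$. Hence $u\ge u_l\ge\ub_l-\e=u^R-\e$.
\item[ii)] If $x_1>X_+(t)$, then $u\ge u_r\ge\ub_r-\e\ge u^R-\e$.
\item[iii)] If $X_-(t)<x_1<X_+(t)$, then \eqref{fan} and $Y\le Z$ give
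\[
f_1'(u)\ge\max\{x_1/t,\lambda_l\}-Z/t\ge f_1'(u^R)-Z/t .
\]
\end{itemize}
Thus $u\ge u^R-C(Z/t+\e)$ everywhere. By \eqref{Z} and the monotonicity of $\e$, the error is bounded by the right side of \eqref{rare}.

The upper bound follows by applying this argument to $-u(t,-x)$. That function solves the conservation law with flux $f(-\,\cdot\,)$, and its end states are $-\ub_r\le-\ub_l$.
\end{proof}

\end{document}
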